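\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\asl}{\widehat{\mathfrak{sl}}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ba}{\mathsf{a}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\bc}{\mathsf{c}}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\hatE}{\widehat{E}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\roof}{roof}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
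\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{normlemma}{Normalization Lemma}
\newtheorem*{desclemma}{Descent Lemma}
\newtheorem*{ideallemma}{Ideal Lemma}
\newtheorem*{coverlemma}{Cover Lemma}
\newtheorem*{cryslemma}{Crystal Lemma}
\newtheorem*{uplemma}{Up Lemma}
\newtheorem*{orderlemma}{Order Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\begin{document}

\title{Bottom-Up Bases for Kac--Moody Demazure Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kreiman, Lakshmibai, Magyar and Weyman built a basis of the Demazure modules in the basic representation of $\asl_n$ by applying positive root vectors to extremal weight vectors. We construct such a basis for every Kac--Moody algebra, symmetrizable or not, for every dominant weight, and over $\Z$. In the symmetrizable case our basis is unitriangular with respect to the canonical basis. This proves Littelmann's conjecture that the path vectors are triangular with respect to the dual canonical basis.

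For $\asl_n$ we also extend the roof operator and its Fock space basis to all levels, and we compute the roof by a closed formula.
\end{abstract}

\maketitle

\noindent
A Demazure module is generated by one extremal weight vector under the positive root vectors, so it is natural to ask which monomials in these root vectors give a basis. Kreiman, Lakshmibai, Magyar and Weyman \cite{KLMW} gave an answer for the level one modules of $\asl_n$. Their roof algorithm moves each vertex of the crystal to an extremal vertex. Retracing its steps with root vectors produces a ``bottom-up'' basis, which is compatible with all Demazure modules at once and is triangular in the Fock space.

We remove the restrictions on the level and on the algebra. A Lakshmibai--Seshadri path lies on a saturated chain in the Bruhat order, and it attaches a root and an integer to each step of the chain. The corresponding divided powers, applied to the extremal vector at the top of the chain, give our basis vector. It does not matter which chain is used.

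In general there is no Fock space, and we compare our basis with the canonical basis instead. The transition matrix is unitriangular, and this settles a conjecture of Littelmann \cite{Li2}. For $\asl_n$ the Fock space is available at every level, and there we give a second, elementary construction which stays close to \cite{KLMW}.

Section 1 states the results and discusses earlier work. Section 2 lists the facts that we quote. Section 3 proves the basis theorem, Section 4 the comparison with the canonical basis, and Section 5 the results on $\asl_n$. Section 5 is independent of Sections 3 and 4.

\section{Main Results}

\noindent
Let $\g$ be the complex Kac--Moody algebra of any generalized Cartan matrix, presented by Chevalley generators $E_i,F_i$ and the Serre relations. Let $\n$ be the subalgebra generated by the $E_i$, let $W$ be the Weyl group, and let $Q^+$ be the monoid generated by the simple roots $\alpha_i$. For a positive real root $\beta=w\alpha_i$, the standard lift of $w$ carries $E_i$ to a root vector $E_\beta$, which is well defined up to sign. We write $E^{(k)}=E^k/k!$.

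For a dominant integral weight $\lam$, let $V=V(\lam)$ be the largest integrable quotient of the Verma module. It is irreducible if $\g$ is symmetrizable. The $F_i^{(k)}$ generate a lattice $V_\Z$ from the highest weight vector. For $\tau\in W\lam$, let $v_\tau$ generate the $\tau$-weight space of $V_\Z$. The {\it Demazure module} is $V_\tau=U(\n)v_\tau$.

Give $W\lam$ the Bruhat order, with least element $\lam$, and write $\gtrdot$ for a cover. By a {\it chain} we always mean a sequence
$$C=(\kappa_0\gtrdot\kappa_1\gtrdot\cdots\gtrdot\kappa_r=\lam).$$
Each step is a reflection: $\kappa_j=s_{\beta_j}\kappa_{j-1}=\kappa_{j-1}+b_j\beta_j$, with $\beta_j$ a positive real root and $b_j$ a positive integer. For $\kk=(k_1,\ldots,k_r)$ put
$$E_C^{(\kk)}:=E_{\beta_r}^{(k_r)}\cdots E_{\beta_2}^{(k_2)}E_{\beta_1}^{(k_1)}.$$

We record a Lakshmibai--Seshadri path \cite{Li1} by the time it spends in each direction. Thus an {\it LS path} is a function $\pi:W\lam\to\Q_{\geq0}$ with sum $1$, supported on some chain $C$ such that $\pi(\kappa_0)>0$ and
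\begin{equation}\label{exp}
k_j:=b_j\,\big(\pi(\kappa_j)+\pi(\kappa_{j+1})+\cdots+\pi(\kappa_r)\big)
\end{equation}
is an integer for $j=1,\ldots,r$. Its weight is $\sum_\sigma\pi(\sigma)\sigma$, and its {\it roof} is the initial direction $\kappa_0$. Let $\LS$ be the set of all LS paths, and $\LS_\tau$ the set of those with roof $\leq\tau$. For each $\pi$ choose any such chain $C$, and define
$$v_\pi:=E_C^{(\kk)}\,v_{\roof(\pi)}.$$

\begin{theorem}\label{T1}
For every $\g$, every $\lam$ and every choice of chains, $\{v_\pi\mid\pi\in\LS\}$ is a $\Z$-basis of $V_\Z$. For every $\tau\in W\lam$, the subset $\{v_\pi\mid\pi\in\LS_\tau\}$ is a $\Z$-basis of $V_\tau\cap V_\Z$.
\end{theorem}

\begin{example}
Let $\g=\mathfrak{sl}_3$, let $\lam=a\omega_1+b\omega_2$ with $a,b>0$, and let $\tau=s_1s_2\lam$. Two chains start at $\tau$. As the basis vectors with roof $\tau$ we may take
$$E_2^{(j)}E_1^{(i)}v_\tau\quad\Big(1>\tfrac i{a+b}\geq\tfrac jb\geq0\Big),\qquad
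E_1^{(j)}E_{\alpha_1+\alpha_2}^{(i)}v_\tau\quad\Big(1>\tfrac ib>\tfrac ja\geq0\Big).\quad\diamond$$
\end{example}

Fix any total order $\prec$ on $W\lam$ extending the Bruhat order. For finitely supported functions $\eta,\pi:W\lam\to\Q$, write $\eta<\pi$ if $\eta(\sigma)<\pi(\sigma)$ at the $\prec$-largest $\sigma$ where they differ.

Suppose now that $\g$ is symmetrizable. The crystal $B(\lam)$ is isomorphic to $\LS$ \cite{K4,Jo}, so we may write the canonical basis of the $U_\qq(\g)$-module $V_\qq(\lam)$ as $\{G(\pi)\mid\pi\in\LS\}$. We take the extremal vectors $v_\tau$ from this basis.

To quantize $v_\pi$, take a reduced word $s_{i_1}\cdots s_{i_l}$ for the shortest $w$ with $w\lam=\kappa_{j-1}$. Then $\beta_j=s_{i_1}\cdots s_{i_{t-1}}\alpha_{i_t}$ for a unique $t$. Replace $E_{\beta_j}^{(k)}$ by $T_{i_1}\cdots T_{i_{t-1}}(E_{i_t}^{(k)})$, where $T_i$ is Lusztig's automorphism $T'_{i,-1}$ \cite{Lu1}. Call the resulting vector $v_\pi^\qq$. It specializes to $\pm v_\pi$ at $\qq=1$.

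\begin{theorem}\label{T2}
Let $\g$ be symmetrizable. For every choice of chains and reduced words,
$$v_\pi^\qq\ \in\ G(\pi)+\sum_{\eta<\pi}\Z[\qq,\qq^{-1}]\,G(\eta).$$
\end{theorem}

In particular Theorem \ref{T1} holds for the quantum modules over $\Z[\qq,\qq^{-1}]$. Littelmann \cite{Li2} used quantum groups at roots of unity to construct the {\it path vectors} $p_\pi\in V^*$, $\pi\in\LS$, on which standard monomial theory rests. The following was conjectured by him (see \cite{Ro}).

\begin{corollary}\label{C3}
Let $\g$ be symmetrizable, and let $\{G(\eta)^*\}$ be the dual canonical basis at $\qq=1$. Then $p_\pi=\sum_{\eta\geq\pi}c_{\pi\eta}\,G(\eta)^*$, and $c_{\pi\pi}$ is a root of unity.
\end{corollary}

We turn to $\g=\asl_n$, $n\geq2$, and a dominant weight $\Lam=\Lam_{m_1}+\cdots+\Lam_{m_\ell}$ of any level $\ell\geq1$, with $0\leq m_1\leq\cdots\leq m_\ell<n$. Define $m_c$ for all $c\in\Z$ by $m_{c+\ell}=m_c+n$. We say that $(p,c)\in\Z^2$ lies in row $p$ and column $c$.

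A {\it configuration} is a set $T\subset\Z^2$, invariant under translation by $(n,\ell)$, in which each column $T_c=\{p\mid(p,c)\in T\}$ is obtained from $\Z_{\leq m_c}$ by moving finitely many elements. Points of $T$ are {\it beads}, and the other points are {\it holes}. A bead is always moved together with its translates. For $\ell=1$ a configuration is just one set of integers, as in \cite{KLMW}.

The Fock space $\F$ has a basis of semi-infinite wedges $\ep_J=\bigwedge_{j\in J}\ep_j$. Put $\ep_T=\ep_{T_1}\otimes\cdots\otimes\ep_{T_\ell}\in\F^{\otimes\ell}$. The positive real root vectors are the operators $\hatE_{pq}=\sum_kE_{p+nk,\,q+nk}$ with $p<q$ and $p\not\equiv q$. (Congruences are modulo $n$.) They act by
\begin{equation}\label{act}
\hatE_{pq}^{(k)}\ep_T=\sum\pm\ep_K,
\end{equation}
where $K$ runs over the configurations obtained by moving a bead $(q,c)$ to a hole $(p,c)$ for $k$ different values of $c\in\Z$.

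Let $L=\{(p,c)\mid p\leq m_c\}$. Then $\ep_L$ generates $V(\Lam)$. The reflection $s_i$ exchanges rows $i+kn$ and $i+1+kn$ for all $k$, and $\ep_{wL}=\pm v_{w\Lam}$. The {\it Demazure crystal} $\CC_w$ is the set of configurations $f_{i_1}^{k_1}\cdots f_{i_t}^{k_t}L$, where $w=s_{i_1}\cdots s_{i_t}$ is reduced and the $f_i$ are the crystal operators of Section 2.

A {\it cell} is a point of $\Z^2$ modulo $(n,\ell)$. Its {\it height} is $\ell p-nc$. Order the cells by increasing height, breaking ties in any fixed way. For configurations, write $K<T$ if the earliest cell where they differ is a bead of $K$.

A {\it break} of $T$ is a hole $(p,c)$ such that $(p,c-1)$ is a bead. There are finitely many up to translation, and $T$ is {\it stable} if there are none. Each $wL$ is stable. Let $a_r=\min\{y\mid(r,y)\in T\}$. If $T$ is not stable, let $(p,c)$ be its latest break, and put
$$q:=\min\{r>p\ \mid\ r\not\equiv p,\ \ a_p<a_r\leq c\}.$$
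If $q$ exists, define $\up(T)$ by moving the beads $(p,y)$ with $a_p\leq y<a_q$ to the holes $(q,y)$.

This creates no break, and it either removes the break $(p,c)$ or decreases $c-a_p$. So iteration ends, either because $q$ does not exist or at a stable configuration. In the second case we call that configuration $\roof(T)$, and we define $v_T$ recursively:
$$v_T:=\ep_T\quad\text{if $T$ is stable},\qquad v_T:=\hatE_{pq}^{(a_q-a_p)}\,v_{\up(T)}\quad\text{otherwise}.$$

Finally, a {\it ladder} in $T$ is a sequence of holes $(r_1,y_1),\ldots,(r_k,y_k)$ with $r_1<\cdots<r_k$ and $y_1\leq\cdots\leq y_k$. Define the {\it rank function}
$$\rho_T(\theta,d):=\text{the greatest length of a ladder in rows $\leq\theta$ and columns $\geq d$}.$$
If $K$ is stable, then $\rho_K(\theta,d)$ is the number of holes of column $d$ in rows $\leq\theta$, so $\rho_K$ determines $K$.

\begin{theorem}\label{T4}
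For any configuration $T$ and any $w\in W$, the following are equivalent:
\begin{enumerate}
\item[(a)] $T\in\CC_w$;
\item[(b)] $\rho_T\leq\rho_{wL}$ everywhere;
\item[(c)] $\roof(T)$ is defined, and equals $yL$ for some $y\leq w$.
\end{enumerate}
When they hold, $\roof(T)=\{(\theta,d)\mid\rho_T(\theta,d)=\rho_T(\theta-1,d)\}$.
\end{theorem}

\begin{theorem}\label{T5}
(i) If $\roof(T)$ is defined, then $v_T\in\pm\ep_T+\sum_{K<T}\Z\,\ep_K$.

\noindent
(ii) The $v_T$ with $T\in\CC_w$ form a $\Z$-basis of $V_{w\Lam}\cap V_\Z$. The products of Pl\"ucker coordinates $\ep_T^*$ with $T\in\CC_w$ restrict to a $\Z$-basis of the dual lattice.
\end{theorem}

For $\ell=1$ we recover the indexing sets, roofs and leading terms of \cite{KLMW}. The monomials differ in general, because we dismantle a run of beads from its other end. Some change of rule is necessary at higher level.

\begin{example}
Let $n=2$, $\Lam=2\Lam_0$ and $A=\Z_{\leq-2}$. We list columns $1$ and $2$. For $T=f_1f_0L$ the algorithm gives
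$$T=(A\cup\{-1,0\},\,A\cup\{0,1\})\to(A\cup\{-1,0\},\,A\cup\{0,2\})\to(A\cup\{0,2\},\,A\cup\{0,2\}).$$
So $\roof(T)=s_1s_0L$ and $v_T=\hatE_{-1,0}\hatE_{-1,2}\,\ep_{s_1s_0L}$. The literal analogue of the rule of \cite{KLMW} would replace $-1\in T_1$ by an element of $T_2\setminus T_1$ of another residue, and there is none.\quad$\diamond$
\end{example}

We now describe the closest earlier work. For symmetrizable $\g$, Littelmann \cite{Li2} gave a top-down basis, made of monomials in the $F_i$ and compatible with Demazure modules. The device in Section 3 of dividing a power of a section by a power of an extremal coordinate is due to Chiriv\`\i, Fang and Littelmann \cite{CFL1,CFL2}, and our $\pi(g)$ is their quasi-valuation. What we add is that root subgroups along an arbitrary chain compute it. For Grassmannians, birational sequences are used to study these valuations in \cite{CFL3}.

Standard monomials were compared with the dual canonical basis in special cases by Caldero and Littelmann \cite{CL}. R\"ohrich \cite{Ro} recently proved unitriangularity for the classical Lie algebras and $G_2$, in the path model of standard Young tableaux. We treat every symmetrizable $\g$, in the model of LS paths of shape $\lam$; we do not consider the other path models of \cite{Ro}. The first assertion of our Ideal Lemma is a form of a theorem of Kimura \cite{Ki}.

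The level one roof was studied further in \cite{AKT}. Jacon and Lecouvey \cite{JL} compute keys at higher level recursively, reducing to level one by combinatorial $R$-matrices. Theorem \ref{T4} needs no such reduction. Its relatives in finite type A are the descriptions of the keys of \cite{LS} by sign matrices \cite{Av} and by increasing subsequences \cite{Wi}. That crystal operators preserve the length of a longest increasing subsequence is a classical idea.

\section{Paths, Crystals and Canonical Bases}

\noindent
The first two facts hold for every $\g$.

\smallskip\noindent
{\bf (A)} {\it The number of LS paths of weight $\mu$ is $\dim V(\lam)_\mu$.} For symmetrizable $\g$ this is in \cite{Li1}. In general both sides are given by the Weyl--Kac formula: see \cite[Ch.~8]{Ku}, \cite{Mat} for the module and \cite[Thm.~9.1.3]{JoL} for the paths.

\smallskip\noindent
{\bf (B)} Let $\Bbbk$ be an algebraically closed field and $V_\Bbbk=V_\Z\otimes\Bbbk$. Let $U$ be the group generated by the operators $x_\beta(t)=\sum_kt^kE_\beta^{(k)}$, for $\beta$ positive real, and let $O_\sigma=U[v_\sigma]\subset\PP(V_\Bbbk)$. Let $G_i=\SL_2(\Bbbk)$ act through $E_i,F_i$, with upper triangular subgroup $B_i$. {\it If $\langle\sigma,\alpha_i^\vee\rangle\geq0$, then}
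$$B_iO_\sigma=O_\sigma,\qquad(G_i\setminus B_i)\,O_\sigma\subset O_{s_i\sigma},\qquad G_iO_\sigma=O_\sigma\cup O_{s_i\sigma}.$$
These are the relations of the Tits system of the Kac--Moody group \cite{Ti}, \cite[Ch.~7]{Mar}.

\smallskip
In (C)--(F), $\g$ is symmetrizable. Let $\ff=U_\qq(\n)=\bigoplus_{\gamma\in Q^+}\ff_\gamma$, with its bar involution and canonical basis $\BB$. A subspace is {\it based} if it is spanned by canonical basis elements. A quotient of based subspaces inherits a canonical basis.

\smallskip\noindent
{\bf (C)} {\it The left ideal $\ff E_i^m$ is based. Right multiplication by $E_i^{(m)}$ maps the canonical basis of $\ff/\ff E_i$ bijectively to that of $\ff E_i^m/\ff E_i^{m+1}$} \cite[14.3.2]{Lu1}.

\smallskip\noindent
{\bf (D)} {\it The subalgebra $\ff^i=\ff\cap T_i^{-1}\ff$ satisfies}
$$\ff=\bigoplus_{a\geq0}\ff^iE_i^{(a)}=\bigoplus_{a\geq0}E_i^{(a)}\,T_i(\ff^i).$$
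{\it For $\bb\in\BB\setminus\ff E_i$, let $\bb^\circ\in\ff^i$ be congruent to $\bb$ modulo $\ff E_i$. The elements $E_i^{(a)}T_i(\bb^\circ)$ form a basis $S_i$ of $\ff$. Its transition matrix to $\BB$ is unitriangular, with off-diagonal entries in $\qq^{-1}\Z[\qq^{-1}]$.} The decompositions are in \cite[38.1]{Lu1}. By \cite[Thm.~1.2]{Lu2} (see also \cite{Sa}), the $T_i(\bb^\circ)$ are the projections of the elements of $\BB\setminus E_i\ff$ to the summand $a=0$, and multiplication by $E_i^{(a)}$ on that summand is the $a$-th power of the Kashiwara operator. Also, $T_{i_1}\cdots T_{i_{t-1}}(E_{i_t}^{(k)})$ lies in the $\Z[\qq,\qq^{-1}]$-span of $\BB$ whenever the word is reduced \cite[40.1, 41.1]{Lu1}.

\smallskip\noindent
{\bf (E)} {\it The map $\ff\to V_\qq(\lam)$, $u\mapsto uv_\tau$, sends a subset of $\BB$ bijectively onto $\{G(\bb)\mid\bb\in B_\tau(\lam)\}$, and the rest of $\BB$ to zero} \cite[\S8.2]{K3}. Here $B_\tau(\lam)$ is the Demazure crystal \cite{K2}, which corresponds to $\LS_\tau$ \cite{Li1}.

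\smallskip\noindent
{\bf (F)} Write $\bb^*$ for the functional dual to $G(\bb)$. Fix a sequence $i_1,i_2,\ldots$ containing every index infinitely often. {\it At $\qq=1$, the lexicographically largest $(k_1,k_2,\ldots)$ with $\bb^*(F_{i_1}^{(k_1)}F_{i_2}^{(k_2)}\cdots v_\lam)\neq0$ is the string parameter of $\bb$, which determines $\bb$} \cite[\S5]{K1}.

{\it If $\tau_1\geq\cdots\geq\tau_N$, the tensor product $[\tau_1,\ldots,\tau_N]$ of the extremal vertices lies in $B_{N\tau_1}(N\lam)\subset B(\lam)^{\otimes N}$. If $\bb$ corresponds to the path $\pi$ and each $\sigma$ occurs $N\pi(\sigma)$ times among the $\tau_j$, then the string parameter of $[\tau_1,\ldots,\tau_N]$ is $N$ times that of $\bb$} \cite{K4}.

\smallskip\noindent
{\bf (G)} Let $\g=\asl_n$, and let $T$ be a configuration. Mark column $y$ with $+$ if $(i,y)$ is a bead and $(i+1,y)$ is a hole, and with $-$ in the opposite case. Read the signs in order of decreasing $y$, and cancel adjacent pairs $+-$ repeatedly. If some $+$ survives, $f_iT$ is obtained by moving the bead of the first surviving $+$ to row $i+1$. Otherwise $f_iT$ is undefined. This is the Fock space crystal of \cite{JMMO,FLOTW}, in which $L$ generates $B(\Lam)$. Hence {\it $|\CC_w|=\dim V_{w\Lam}$} by \cite{K2}.

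\section{Proof of Theorem \ref{T1}}

\noindent
We will show that no non-zero linear form on $V_\Bbbk$ kills every $v_\pi$. Keep the notation of (B), and put $X_\tau=\bigcup_{\sigma\leq\tau}O_\sigma$. It lies in the projective space of a finite sum of weight spaces.

Let $p_\tau$ be the coordinate of $v_\tau$. Every vector of $Uv_\sigma$ is $v_\sigma$ plus terms of higher weight. Hence the $O_\sigma$ are disjoint, $p_\tau=1$ on $Uv_\tau$, and $p_\tau=0$ on $X_\tau\setminus O_\tau$. The following weak form of the normality of Schubert varieties is all we need.

\begin{normlemma}
$X_\tau$ is an irreducible projective variety. Its normalization $\tX_\tau\to X_\tau$ is bijective, and is an isomorphism over $O_\tau$.
\end{normlemma}

\begin{proof}
We use induction; $X_\lam$ is a point. If $\tau\neq\lam$, choose $i$ with $\tau'=s_i\tau<\tau$. By (B) and the lifting property of the Bruhat order, $X_\tau=G_iX_{\tau'}$. So $X_\tau$ is the image of the complete, normal, irreducible variety $Y=G_i\times^{B_i}\tX_{\tau'}$.

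The fibre of $Y$ over $x$ maps bijectively onto $\{gB_i\in\PP^1\mid g^{-1}x\in X_{\tau'}\}$. After moving $x$ by $G_i$, we may assume that $x\in O_\sigma$ with $\sigma\leq\tau'$ and $\langle\sigma,\alpha_i^\vee\rangle\geq0$. By (B) this set is $\PP^1$ if $s_i\sigma\leq\tau'$, and a point otherwise. So the fibres of $Y\to X_\tau$ are connected.

Since $Y$ maps onto $\tX_\tau$, the finite fibres of $\tX_\tau\to X_\tau$ are connected too. Finally, $O_\tau$ is open and homogeneous, hence smooth.
\end{proof}

An element of $H^0(\tX_\tau,\OO(d))$ therefore defines a function, homogeneous of degree $d$, on the non-zero vectors over $X_\tau$. We call such a function a {\it form of degree $d$ on $X_\tau$} if, for every $\sigma\leq\tau$, its restriction to $X_\sigma$ comes from $H^0(\tX_\sigma,\OO(d))$. Linear forms are forms of degree one.

Every $h\in H^0(\tX_\tau,\OO(d))$ has a power which is a form. Indeed, the reduced preimage of $X_\sigma$ in $\tX_\tau$ is finite and bijective over $X_\sigma$, so its function field is purely inseparable over that of $X_\sigma$. Some power of $h$ is thus a rational section on $\tX_\sigma$. It becomes regular on a finite cover, so it is regular by normality.

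For a form $g$ of degree $d$ on $X_\tau$ and a chain $C$ with $\kappa_0\leq\tau$, we have a polynomial
$$g_C(t_1,\ldots,t_r):=g\big(x_{\beta_r}(t_r)\cdots x_{\beta_1}(t_1)\,v_{\kappa_0}\big).$$
If $g$ is linear, the coefficient of $t^\kk$ is $g(E_C^{(\kk)}v_{\kappa_0})$.

Given $\kk$, there is a unique function $W\lam\to\Q$ with sum $d$ which is supported on $C$ and satisfies (\ref{exp}). We call it the {\it profile} of $\kk$. It may take negative values. A profile {\it occurs} in $g_C$ if the corresponding monomial does. Lexicographically larger exponents have smaller profiles, so the leading monomial of $g_C$ has the least profile which occurs.

\begin{desclemma}
Let $r\geq1$ and $C'=(\kappa_1\gtrdot\cdots\gtrdot\kappa_r)$. Every profile $\eta$ occurring in $g_C$ has $\eta(\kappa_0)\geq0$. Those with $\eta(\kappa_0)=0$ are exactly the profiles occurring in $g_{C'}$.
\end{desclemma}

\begin{proof}
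Fix $u\in U$. The curve $\gamma(s)=s^{b_1}\,u\,x_{\beta_1}(1/s)\,v_{\kappa_0}$ is polynomial in $s$, and $\gamma(0)=\pm uv_{\kappa_1}$. Its image in $X_{\kappa_0}$ lifts to $\tX_{\kappa_0}$, so $g(\gamma(s))$ is a polynomial function on all of $\Bbbk$. By homogeneity, $g_C$ has degree at most $db_1$ in $t_1$, and the coefficient of $t_1^{db_1}$ is $\pm g_{C'}$. It remains to note that $\eta(\kappa_0)=d-k_1/b_1$.
\end{proof}

\begin{proposition}\label{P6}
Let $g$ be a non-zero form of degree $d$ on $X_\tau$. There is a function $\pi(g):W\lam\to\Q_{\geq0}$ with sum $d$, supported on a chain starting at $\tau$, with the following properties for every chain $C$ with $\kappa_0\leq\tau$.
\begin{enumerate}
\item[(i)] Every profile occurring in $g_C$ is $\geq\pi(g)$.
\item[(ii)] If $C$ contains the support of $\pi(g)$, then $\pi(g)$ occurs in $g_C$.
\end{enumerate}
\end{proposition}

\begin{proof}
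If $d=0$, then $g$ is constant and we take $\pi(g)=0$. Let $d>0$, and let $\sigma\leq\tau$ be $\prec$-least such that $g|_{X_\sigma}\neq0$. We use induction on $\tau$, and show also that $\sigma$ is the largest element of the support of $\pi(g)$. The case $\tau=\lam$ is trivial.

Case (a): $\sigma<\tau$. Put $\pi(g):=\pi(g|_{X_\sigma})$. Suppose that $\eta$ occurs in $g_C$, and let $\kappa_j$ be the largest element of its support. By the Descent Lemma, $\eta(\kappa_j)>0$, and $\eta$ occurs for the chain $(\kappa_j\gtrdot\cdots\gtrdot\kappa_r)$. Thus $g|_{X_{\kappa_j}}\neq0$, and $\kappa_j\succeq\sigma$. If $\kappa_j\succ\sigma$, then $\eta>\pi(g)$. If $\kappa_j=\sigma$, then $\eta\geq\pi(g)$ by induction. This proves (i). A chain as in (ii) passes through $\sigma$, so (ii) follows from induction and the Descent Lemma.

Case (b): $\sigma=\tau$. Now $g$ vanishes on $X_\tau\setminus O_\tau$, so only chains with $\kappa_0=\tau$ matter. Let
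$$e:=\min_D\ \frac{\operatorname{ord}_D(g)}{\operatorname{ord}_D(p_\tau)}\ >\ 0,$$
where $D$ runs over the prime divisors of $\tX_\tau$ on which $p_\tau$ vanishes. For sufficiently divisible $N$, the section $h:=g^N/p_\tau^{Ne}$ has no poles, and it is a form of degree $N(d-e)$. This degree is non-negative because $\OO(1)$ is ample and $\dim X_\tau>0$.

The form $h$ does not vanish on a divisor attaining the minimum. So it is constant or falls under Case (a), and $\pi(h)$ is defined and supported below $\tau$. Put
$$\pi(g):=e\,\delta_\tau+\pi(h)/N,$$
where $\delta_\tau$ is the indicator function of $\tau$.

Since $p_\tau=1$ on $Uv_\tau$, we have $h_C=(g_C)^N$. If the leading monomial of $g_C$ has profile $\eta$, then that of $h_C$ has profile $N(\eta-e\delta_\tau)$. So (i) and (ii) for $h$ imply (i) and (ii) for $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $g$ be a linear form which does not vanish on $X_\tau$, and let $\pi=\pi(g)$. By Proposition \ref{P6}(ii), the numbers (\ref{exp}) are the exponents of a monomial of $g_C$, for {\it every} chain $C$ which starts at the top of the support of $\pi$ and contains that support. In particular they are integers. So $\pi\in\LS_\tau$, and $g(v_\pi)\neq0$ whichever chain was chosen for $\pi$. It follows that the span of $\{v_\pi\mid\pi\in\LS_\tau\}$ in $V_\Bbbk$ contains the cone over $X_\tau$.

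The union of these cones is stable under every $G_i$. Its span is therefore stable under all $F_i^{(k)}$, and equals $V_\Bbbk$. Hence the $v_\pi$ span $V_\Bbbk$ for every $\Bbbk$. The weight spaces of $V_\Z$ are finitely generated, so the $v_\pi$ span $V_\Z$. By (\ref{exp}), $v_\pi$ has the same weight as $\pi$, so by (A) they form a basis.

For $\Bbbk=\C$, the cone over $X_\tau$ spans $V_\tau$, and $v_\pi\in V_\tau$ for $\pi\in\LS_\tau$. So these $v_\pi$ are a $\C$-basis of $V_\tau$. As they are part of a $\Z$-basis of $V_\Z$, they are a $\Z$-basis of $V_\tau\cap V_\Z$.
\end{proof}

\section{Proof of Theorem \ref{T2} and Corollary \ref{C3}}

\subsection{Canonical bases and Bruhat covers}
Our aim is to extend (C) from simple roots to the root of any Bruhat cover. We first note two consequences of (D).

\begin{enumerate}
\item[(D1)] A bar-stable subspace spanned by part of $S_i$ is spanned by the corresponding part of $\BB$.
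\item[(D2)] Suppose that a linear map between quotients of such subspaces commutes with bar, and sends each element of $S_i$ to an element of $S_i$ or to $0$. Then it acts in the same way on the corresponding elements of $\BB$.
\end{enumerate}
Both hold because a bar-invariant $\qq^{-1}\Z[\qq^{-1}]$-combination of canonical basis elements is zero. For (D1), the bar involution is unitriangular on the given part of $S_i$, so the usual recursion \cite[24.2.1]{Lu1} constructs the bar-invariant elements inside the subspace.

For $w\in W$, call a weight $\gamma$ {\it $w$-forbidden} if $\gamma\notin-wQ^+$. Let $I_w$ be the left ideal of $\ff$ generated by the $\ff_\gamma$ with $\gamma$ forbidden, and put $D_w=\ff/I_w$. The ideal $I_w$ is bar-stable, and it kills $v_{w\mu}$ for every dominant $\mu$. The weights of $D_w$ lie in $Q^+\cap-wQ^+$, and $D_1$ is spanned by $1$.

\begin{ideallemma}
(i) $I_w$ is based.

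\noindent
(ii) If $s_iw>w$, then $D_w=\ff^i/(I_w\cap\ff^i)$, and $(u_a)\mapsto\sum_aE_i^{(a)}T_i(u_a)$ induces an isomorphism $\Phi:\bigoplus_{a\geq0}D_w\to D_{s_iw}$.

\noindent
(iii) In any given weight, the map $D_w\to V_\qq(\mu)$, $u\mapsto uv_{w\mu}$, is injective for sufficiently dominant $\mu$.
\end{ideallemma}

\begin{proof}
(ii) We have $w^{-1}\alpha_i>0$. So $\alpha_i$ is $w$-forbidden, and the $w$-forbidden weights are closed under adding $\alpha_i$. Thus $\ff E_i\subset I_w$. By (D),
$$\ff\,\ff_\gamma\ \subset\ \ff E_i+\sum_a\ff^i\,\ff^i_{\gamma+a\alpha_i},\qquad
\ff_{s_i\gamma}=\bigoplus_aE_i^{(a)}\,T_i(\ff^i_{\gamma+a\alpha_i}).$$
Summing over the $w$-forbidden $\gamma$, we get $I_w\cap\ff^i=\sum_\gamma\ff^i\,\ff^i_\gamma$ and
$$I_{s_iw}=\sum_\gamma\ff\,T_i(\ff^i_\gamma)=\bigoplus_aE_i^{(a)}\,T_i(I_w\cap\ff^i).$$

(i) If $I_w$ is based, the last formula shows that $I_{s_iw}$ is spanned by part of $S_i$. Apply (D1) and induction.

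(iii) By (ii), $D_w$ has a basis of monomials $E_{i_1}^{(a_1)}T_{i_1}(E_{i_2}^{(a_2)})\cdots$ attached to a reduced word for $w$. The automorphism $T_w^{-1}$ sends those of a given weight to linearly independent elements of $U_\qq(\n_-)$, multiplied by one element of the torus. A given weight space of $U_\qq(\n_-)$ embeds in $V_\qq(\mu)$ for sufficiently dominant $\mu$.
\end{proof}

Now let $w\gtrdot y=s_\beta w$ be a cover in $W$. Choose a reduced word $w=s_{i_1}\cdots s_{i_l}$. Deleting one letter, say the $t$-th, gives a reduced word for $y$. Put $E_\beta^{(m)}=T_{i_1}\cdots T_{i_{t-1}}(E_{i_t}^{(m)})$, and let $M_m$ be the image of $\ff E_\beta^{(m)}$ in $D_w$. Then $D_w=M_0\supset M_1\supset\cdots$, and this filtration is finite in each weight.

\begin{coverlemma}
(i) Right multiplication by $E_\beta^{(m)}$ induces a surjection $R_m:D_y\to M_m/M_{m+1}$.

\noindent
(ii) Each $M_m$ is based. Each canonical basis element of $M_m/M_{m+1}$ is the image of exactly one canonical basis element of $D_y$, and $R_m$ kills the others.
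\end{coverlemma}

Before the proof, we draw two conclusions from (i) alone. Every weight of $D_w$ lies in $\Z_{\geq0}\beta+(Q^+\cap-yQ^+)$. Since $\beta>0$ and $y^{-1}\beta>0$, the monoid $Q^+\cap-yQ^+$ contains no non-zero multiple of $\beta$. Therefore:
\begin{enumerate}
\item[(W1)] The weight space $(D_w)_{m\beta}$ is spanned by $E_\beta^{(m)}$.
\item[(W2)] If a sum of weights of $D_w$ is a multiple of $\beta$, then so is each summand.
\end{enumerate}

\begin{proof}[Proof of Cover Lemma]
We use induction on $t$. Write $i=i_1$.

Let $t=1$, so that $\beta=\alpha_i$ and $w=s_iy$. Take a homogeneous $u\in I_y$ and a sufficiently dominant $\mu$, and let $k=\langle y\mu,\alpha_i^\vee\rangle-m$. Commute $u$ past $F_i^{(k)}$ and use $uv_{y\mu}=0$. This gives
$$uE_i^{(m)}v_{w\mu}=uF_i^{(k)}v_{y\mu}\ \in\ \sum_{k'<k}\ff\,F_i^{(k')}v_{y\mu}=\ff\,E_i^{(m+1)}v_{w\mu}.$$
By part (iii) of the Ideal Lemma, $uE_i^{(m)}\in M_{m+1}$. This proves (i). Part (ii) follows from (C), since $I_w$ and $I_y$ are based.

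Let $t>1$. Then $w=s_iw'>w'$ and $y=s_iy'>y'$, where $w'\gtrdot y'$ has root $\beta'=s_i\beta$. Denote the objects attached to this shorter cover by $M'_m$ and $R'_m$. We have $E_{\beta'}^{(m)}\in\ff^i$ and $E_\beta^{(m)}=T_i(E_{\beta'}^{(m)})$.

The algebra $\ff^i$ maps onto $D_{y'}$. So by (i) for the shorter cover, $M'_m$ is the image of $\sum_{k\geq m}\ff^iE_{\beta'}^{(k)}=\ff^iE_{\beta'}^{(m)}$. For $u\in\ff^i$ we have
$$E_i^{(a)}T_i(u)\cdot E_\beta^{(m)}=E_i^{(a)}\,T_i\big(uE_{\beta'}^{(m)}\big).$$
Hence $M_m=\Phi(\bigoplus_aM'_m)$, and $\Phi$ identifies right multiplication by $E_\beta^{(m)}$ with $\bigoplus_aR'_m$. This proves (i). Since $\Phi$ carries canonical basis elements to elements of $S_i$, it also proves (ii) with $S_i$ in place of the canonical basis.

By (W1), $M_m$ is generated by a whole weight space, so it is bar-stable. By (D1) it is based. The weight $m\beta$ part of $M_m/M_{m+1}$ has dimension at most one, so the two bases agree there. Thus $R_m(1)$ is bar-invariant. Since $R_m$ is $\ff$-linear, it commutes with bar, and (D2) gives (ii).
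\end{proof}

\begin{proposition}\label{P7}
Let $C$ be a chain, and let $E_C^{(\kk)}$ denote the quantum monomials. For each $\bb\in B_{\kappa_0}(\lam)$ there is an exponent $\kk_C(\bb)$ such that $\bb^*(E_C^{(\kk)}v_{\kappa_0})$ equals $1$ for $\kk=\kk_C(\bb)$, and equals $0$ for all lexicographically larger $\kk$. The map $\bb\mapsto\kk_C(\bb)$ is injective.
\end{proposition}

\begin{proof}
The shortest representatives of the $\kappa_j$ form a sequence $w_0\gtrdot\cdots\gtrdot w_r=1$ in $W$. By (E), the functional $\varphi(u)=\bb^*(uv_{\kappa_0})$ is dual to a canonical basis element $\ba_0$ of $D_{w_0}$, and $\ba_0$ determines $\bb$.

Apply the Cover Lemma to $w_0\gtrdot w_1$. Define $k_1$ by $\ba_0\in M_{k_1}\setminus M_{k_1+1}$, and let $\ba_1$ be the canonical basis element of $D_{w_1}$ with $R_{k_1}\ba_1=\ba_0$. The functional $u\mapsto\varphi(uE_{\beta_1}^{(k)})$ is zero for $k>k_1$, and it is dual to $\ba_1$ for $k=k_1$. The pair $(k_1,\ba_1)$ determines $\ba_0$. Continue down the chain until $\ba_r=1$.
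\end{proof}

In particular, at $\qq=1$ the polynomial $(\bb^*)_C$ has leading exponent $\kk_C(\bb)$.

\subsection{Proof of Theorem \ref{T2}}
Fix $\tau$. For $\bb\in B_\tau(\lam)$, let $\pi(\bb)\in\LS_\tau$ be the path which Proposition \ref{P6} attaches to the linear form $\bb^*$ on $X_\tau$, at $\qq=1$ and over $\C$. It has the same weight as $\bb$.

If $C$ is the chain chosen for $\pi(\bb)$, then $\kk_C(\bb)$ has profile $\pi(\bb)$ by Proposition \ref{P6}. By Proposition \ref{P7}, $\bb^*(v^\qq_{\pi(\bb)})=1$, and the map $\bb\mapsto\pi(\bb)$ is injective. So it is a bijection $B_\tau(\lam)\to\LS_\tau$.

Suppose that $\bb^*(v_\eta^\qq)\neq0$, where $\eta\in\LS_\tau$ has chain $C$. Then $\bb\in B_{\kappa_0}(\lam)$, and $\eta$ is at least the profile of $\kk_C(\bb)$ by Proposition \ref{P7}. That profile is at least $\pi(\bb)$ by Proposition \ref{P6}(i). Hence $\eta\geq\pi(\bb)$. The coefficients $\bb^*(v_\eta^\qq)$ lie in $\Z[\qq,\qq^{-1}]$ by (D) and (E).

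It remains to identify $\pi(\bb)$ with the path $\pi'(\bb)$ given by the crystal isomorphism. Both maps are bijections onto the finite totally ordered set $\LS_\tau$, so it suffices to show that $\pi(\bb)\leq\pi'(\bb)$. Let $C$ and $\kk$ be the chain and exponent of $\pi'(\bb)$. Choose $N$ with $N\pi'(\bb)$ integral, and let $\ba=[\tau_1,\ldots,\tau_N]$ be as in (F), so that $\tau_1=\kappa_0$.

\smallskip
{\it Step 1: $\kk_C(\ba)\geq N\kk$ lexicographically.} Let $\bc=[\tau_2,\ldots,\tau_N]$, and restrict the functional $\psi=p_{\tau_1}\otimes\bc^*$ to
$$\ff\,v_{N\tau_1}\ \subset\ V_\qq(N\lam)\ \subset\ V_\qq(\lam)\otimes V_\qq((N-1)\lam).$$
By the coproduct formula, $\psi(uv_{N\tau_1})$ is a fixed power of $\qq$ times $\bc^*(uv_{(N-1)\tau_1})$. By (E), applied to both modules, $\psi$ is a power of $\qq$ times a single dual canonical basis element. That element is $\ba^*$, because $G(\ba)$ reduces to $[\tau_1]\otimes\bc$ in the crystal limit, so that $\psi(G(\ba))\neq0$. Thus at $\qq=1$,
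$$\ba^*\big(E_C^{(N\kk)}v_{N\tau_1}\big)=\bc^*\big(E_C^{(N\kk)}v_{(N-1)\tau_1}\big).$$
The steps of $C$ between $\tau_1$ and $\tau_2$ have exponents $Nk_j=(N-1)b_j$, so they carry $v_{(N-1)\tau_1}$ to $\pm v_{(N-1)\tau_2}$. What remains is the same expression for the sequence $\tau_2\geq\cdots\geq\tau_N$. By induction on the length of the sequence, its value is $\pm1$. This proves Step 1.

\smallskip
{\it Step 2.} Work at $\qq=1$, and let $g$ be the restriction of $(\bb^*)^{\otimes N}$ to $V(N\lam)$. Evaluating on $\exp(t_1F_{i_1})\exp(t_2F_{i_2})\cdots v_{N\lam}$, with sufficiently many factors, shows that the leading exponent of $g$ in the sense of (F) is $N$ times the string parameter of $\bb$. This is the string parameter of $\ba$. Distinct basis elements have distinct string parameters, so $\ba^*$ occurs in the expansion of $g$ in the dual canonical basis.

By Proposition \ref{P7} for $N\lam$, the non-zero polynomials attached to $C$ by the terms of this expansion have distinct leading exponents. So the leading exponent of $g_C=((\bb^*)_C)^N$ is at least $\kk_C(\ba)\geq N\kk$. Hence $(\bb^*)_C$ has a monomial with profile $\leq\pi'(\bb)$. Proposition \ref{P6}(i) now gives $\pi(\bb)\leq\pi'(\bb)$.\qed

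\subsection{Proof of Corollary \ref{C3}}
We use the following two features of the construction in \cite{Li2}.

\begin{enumerate}
\item[(L1)] For a suitable $N$ with $N\pi$ integral, $V$ is embedded in $M^{\otimes N}$. Here $M$ is a Weyl module for the quantum group of the transposed Cartan matrix at a root of unity. We rescale its weights so that the extremal ones are $W\lam$. The vector $v_\sigma$ goes to a multiple of $m_\sigma^{\otimes N}$, where $m_\sigma$ is extremal, and an element of $U(\n)$ of weight $\gamma$ acts by an element of weight $N\gamma$ of the positive part of the quantum group. The functional $p_\pi$ is the coefficient of a tensor product of extremal vectors in which $m_\sigma$ occurs $N\pi(\sigma)$ times.
\item[(L2)] Suppose that $\prec$ refines the order by the height of $\lam-\sigma$. Then the top-down monomials $u_\eta$ form a $\Z$-basis of $V_\Z$, with $p_\pi(u_\eta)=0$ for $\eta<\pi$ and $p_\pi(u_\pi)$ a root of unity.
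\end{enumerate}

We claim that $p_\pi(v_\eta)\neq0$ implies $\pi\leq\eta$. Let $C$ and $\kk$ be the chain and exponent of $\eta$. Apply the factors of $E_C^{(\kk)}$ to $m_{\kappa_0}^{\otimes N}$ one at a time, expand by the coproduct, and follow a term which contributes to $p_\pi$. Put $x_0=1$, $x_j=k_j/b_j$ and $x_{r+1}=0$.

Suppose that after $j$ steps the following holds, as it does for $j=0$. For each $i<j$ we have $\pi(\kappa_i)=\eta(\kappa_i)$, and $N\eta(\kappa_i)$ tensor factors have reached their final weight $\kappa_i$. The other $Nx_j$ factors have weight $\kappa_j$. These other factors stay in the Demazure module of $m_{\kappa_j}$, so the rest of the support of $\pi$ is $\leq\kappa_j$. If $j=r$, then $\pi=\eta$.

If $j<r$, the next step adds the total weight $Nk_{j+1}\beta_{j+1}$ to these factors. The transposed matrix has the same Weyl group and proportional real roots, so (W2) applies. Each factor therefore lands on the segment from $\kappa_j$ to $\kappa_{j+1}$, and at least $Nx_{j+1}$ of them leave $\kappa_j$. Hence $\pi(\kappa_j)\leq x_j-x_{j+1}=\eta(\kappa_j)$.

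If this inequality is strict, then $\pi<\eta$. Otherwise exactly $Nx_{j+1}$ factors leave $\kappa_j$, all of them reach $\kappa_{j+1}$, and the others never move again. So the hypothesis holds for $j+1$. This proves the claim.

By the claim and Theorem \ref{T2}, $p_\pi(G(\eta))=0$ for $\eta<\pi$. For the diagonal entries, take $\prec$ as in (L2). The $\Z$-bases $\{u_\eta\}$ and $\{G(\eta)\}$ are both triangular against the basis $\{p_\pi\}$, so they are triangular against each other, with diagonal entries $\pm1$. Thus $c_{\pi\pi}=p_\pi(G(\pi))=\pm p_\pi(u_\pi)$.\qed

\section{Proof of Theorems \ref{T4} and \ref{T5}}

\subsection{Proof of Theorem \ref{T5}(i)}
Write $K\sim T$ if the finite sets of cells $K\setminus T$ and $T\setminus K$ have the same total height, and the same number of cells in each row modulo $n$. Each move in (\ref{act}) takes a bead from row $q$ to row $p$ and lowers its height by $\ell(q-p)$. So by induction every term $\ep_K$ of $v_T$ has $K\sim T$. We need one observation.

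\begin{enumerate}
\item[($*$)] Suppose that $T$ has no break later than the cell $z$. If $K\sim T$, and $K$ agrees with $T$ up to and including $z$, then $K=T$.
\end{enumerate}
Indeed, in each row the beads of $T$ later than $z$ occupy the earliest available cells. Any other placement of the same numbers of beads has larger total height.

Now let $z=(p,c)$ be the latest break of $T$, and assume the result for $T'=\up(T)$. Neither $T$ nor $T'$ has a break later than $z$, and they agree up to and including $z$. Put $E=\hatE_{pq}^{(a_q-a_p)}$. Since $E$ moves beads to earlier cells, every term of $E\ep_K$ is smaller than $K$.

Let $\ep_K$ be a term of $v_{T'}$ with $K<T'$. By ($*$), the first difference between $K$ and $T'$ is not later than $z$. So $K<T$, and all terms of $E\ep_K$ are smaller than $T$.

Let $\ep_K$ be a term of $E\ep_{T'}$. If its first difference from $T'$ is not later than $z$, then $K<T$. Otherwise $K=T$ by ($*$). Finally, $\ep_T$ has coefficient $\pm1$ in $E\ep_{T'}$ by (\ref{act}).\qed

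\subsection{The rank function}
We will use the evident inequalities
\begin{equation}\label{lip}
\rho_T(\theta-1,d)\leq\rho_T(\theta,d)\leq\rho_T(\theta-1,d)+1.
\end{equation}
Suppose that $w=s_iw'>w'$. Then $w'^{-1}(i)<w'^{-1}(i+1)$. So in the notation of (G), $w'L$ has no sign $-$ and $wL$ has no sign $+$. For any stable $K$, the functions $\rho_K$ and $\rho_{s_iK}$ agree at all $\theta\not\equiv i$.

\begin{cryslemma}
If $T\in\CC_w$, then $\rho_T\leq\rho_{wL}$.
\end{cryslemma}

\begin{proof}
We first show that $\rho_{f_iT}(\theta,d)\leq\rho_T(\theta,d)$ for any $T$ and any $\theta\not\equiv i$. The bound $\theta$ does not separate a pair of rows $i+kn$, $i+1+kn$. So it suffices to replace the part of a ladder of $f_iT$ in each such pair by equally many holes of $T$, within the same interval of columns. By periodicity we may take rows $i$, $i+1$.

Each column has equally many holes in these two rows in $T$ and in $f_iT$. This settles the case of one hole. It also settles the case of two holes when one of their columns has both holes.

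In the remaining case the two columns have signs $+$ and $-$ in $f_iT$, in reading order. So the interval contains a $+$ whose next sign is $-$. This $+$ is also a $+$ of $T$. The $-$ is not the sign changed by $f_i$, because the first surviving $+$ of $T$ cannot directly follow another $+$. These two columns supply the required holes of $T$.

Now use induction on $w$. Let $w=s_iw'>w'$ and $T=f_i^kT'$ with $T'\in\CC_{w'}$. At $\theta\not\equiv i$ we have $\rho_T\leq\rho_{T'}\leq\rho_{w'L}=\rho_{wL}$. Let $\theta\equiv i$. Since $wL$ has no $+$, the number $\rho_{wL}(\theta,d)$ equals $\rho_{wL}(\theta-1,d)+1$ or $\rho_{wL}(\theta+1,d)$. Both are at least $\rho_T(\theta,d)$ by (\ref{lip}).
\end{proof}

\begin{orderlemma}
If $K$ is stable and $\rho_K\leq\rho_{wL}$, then $K=yL$ for some $y\leq w$.
\end{orderlemma}

\begin{proof}
If $w=1$, then $K\supset L$, so $K=L$. Let $w=s_iw'>w'$. Rows $i$ and $i+1$ of $K$ are nested, so one configuration $K'$ among $K$ and $s_iK$ has no sign $-$. We have $\rho_{K'}\leq\rho_{w'L}$ at $\theta\not\equiv i$. For $\theta\equiv i$, the number $\rho_{K'}(\theta,d)$ equals $\rho_{K'}(\theta-1,d)$ or $\rho_{K'}(\theta+1,d)-1$, and both are at most $\rho_{w'L}(\theta,d)$ by (\ref{lip}). By induction $K'=y'L$ with $y'\leq w'$. Both $y'$ and $s_iy'$ are $\leq w$.
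\end{proof}

\begin{uplemma}
If $T$ is not stable and $\rho_T\leq\rho_{wL}$, then $\up(T)$ is defined and $\rho_{\up(T)}\leq\rho_T$.
\end{uplemma}

\begin{proof}
Let $(p,c)$ be the latest break, and $a=a_p$. Put $q=\infty$ if $q$ does not exist. For $r>p$ there is no break $(r,y)$ with $y\leq c$. So the beads of row $r$ in columns $\leq c$ fill the interval $[a_r,c]$, which may be empty. Note also that $a_{r+n}=a_r+\ell$.

For $r\geq p$ define the weakly increasing function
$$c(r):=\begin{cases}c&\text{if }a+\ell>c,\\ c+\ell\lfloor(r-p)/n\rfloor&\text{if }a+\ell\leq c.\end{cases}$$
We claim that each row $r$ with $p<r<q$ is of one of two kinds:
\begin{itemize}
\item {\it full}: $r\not\equiv p$, and $(r,y)$ is a bead for $a\leq y\leq c(r)$;
\item {\it open}: $(r,c(r))$ is a hole, and $a_r\geq a_q$ if $q<\infty$.
\end{itemize}
We also claim that if $q<\infty$, then $(q,y)$ is a bead for $a_q\leq y\leq c(q)$.

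Suppose that $a+\ell>c$. Rows $r>p$ with $r\equiv p$ have $a_r>c$. So each $r$ with $p<r<q$ has $a_r\leq a$ and is full, or has $a_r>c$ and is open. The claim for row $q$ is clear.

Suppose that $a+\ell\leq c$. Write $r=r_0+kn$ with $p\leq r_0<p+n$, so that $c(r)=c+k\ell$. If $r_0>p$, then by translation the beads of row $r$ in columns $\leq c(r)$ fill $[a_r,c(r)]$. This gives the claim for row $q$. If moreover $r<q$, then none of $a_{r_0},a_{r_0}+\ell,\ldots,a_r$ lies in $(a,c]$, an interval with at least $\ell$ integers. So either $a_r\leq a$ and the row is full, or $a_r>c(r)$ and the row is open.

If instead $r_0=p$, then $(r,c(r))$ is a translate of the hole $(p,c)$. When $r<q<\infty$ we have $q-n>p$, so the minimality of $q$ forces $a_q-\ell\leq a$. Then $a_q\leq a+\ell\leq a_r$, and the row is open. This proves the claims.

\smallskip
{\it Existence of $q$.} Suppose that $q=\infty$, and let $\theta>p$. Take the holes of column $a$ in rows $\leq\theta$. None is in row $p$, and those in rows $r>p$ are in open rows. Move each of the latter to $(r,c(r))$, and add the hole $(p,c)$. The result is a ladder. For large $\theta$ it has length $\theta-m_a+1$, whereas $\rho_{wL}(\theta,a)=\theta-m_a$. This is a contradiction.

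\smallskip
{\it The inequality.} Take a ladder of $T'=\up(T)$ in rows $\leq\theta$ and columns $\geq d$. We convert it into a ladder of $T$ of the same length in the same region, working through its entries in order. Consider the first entry which is a bead of $T$. After a translation it is $(p,x)$ with $a\leq x<a_q$.

Let $S$ be the longest run of consecutive entries $(r,y)$, starting at $(p,x)$, with $r\leq q$ and $y\leq c(r)$. In $T'$, row $q$ and the full rows have no hole in the columns from $a$ to $c(r)$. So all entries of $S$ after the first are in open rows.

Case (a): $S$ is followed by nothing, or by an entry $(r',y')$ with $r'\leq q$. In the second event $y'>c(r')$. Replace each entry $(r,y)$ of $S$ by the hole $(r,c(r))$ of $T$.

Case (b): $S$ is followed by an entry in a row $r'>q$. Delete $(p,x)$, replace each other entry $(r,y)$ of $S$ by $(r,x)$, and append $(q,x)$. These are holes of $T$, because $x<a_q\leq a_r$.

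In both cases the rows still increase strictly and the columns weakly. The entries after $S$ are untouched, so we may continue with them.
\end{proof}

\subsection{Proof of Theorem \ref{T4} and Theorem \ref{T5}(ii)}
The Crystal Lemma gives (a)$\Rightarrow$(b). If (b) holds, the Up Lemma shows that $\roof(T)$ is defined and that $\rho_{\roof(T)}\leq\rho_T\leq\rho_{wL}$. The Order Lemma then gives (c).

The vectors $v_T$ with $T$ satisfying (c) lie in $V_{w\Lam}$, and they are linearly independent by Theorem \ref{T5}(i). By (G) there are at most $|\CC_w|$ of them. So (a), (b) and (c) define the same set, and these $v_T$ are a $\C$-basis of $V_{w\Lam}$.

If $\roof(T)=yL$, then (c)$\Rightarrow$(b) with $w=y$ gives $\rho_T\leq\rho_{\roof(T)}$. Hence $\rho_T=\rho_{\roof(T)}$, which is the formula for the roof.

Finally, the $v_T$ lie in $V_\Z$, the $\ep_T^*$ take integer values on $V_\Z$, and the matrix $(\ep_K^*(v_T))_{K,T\in\CC_w}$ is triangular with diagonal entries $\pm1$. So both families are $\Z$-bases.\qed

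\end{document}
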